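\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\XNLP}{\mathsf{XNLP}}
\newcommand{\PW}{\textsc{Possible Winner}}
\newcommand{\NW}{\textsc{Necessary Winner}}
\newcommand{\down}{{\downarrow}}
\newcommand{\probDef}[3]{\begin{quote}#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{quote}}

\title{Parliamentary Voting Procedures under Uncertainty:\\ Few Voters and Few Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bredereck, Chen, Niedermeier, and Walsh proved that recognizing possible winners is $\NP$-hard for the successive and the amendment procedure, and that recognizing necessary winners is $\coNP$-hard for the latter. They left the parameterization by the number of voters open. We settle it. For the amendment procedure, both problems are hard for three voters and a fixed agenda, even if only one voter is incomplete. For the successive procedure, possible winners are $\NP$-hard for three voters if the agenda is partial. If it is fixed, then $n$ voters and $m$ alternatives can be handled in $m^{n}(nm)^{O(1)}$ time, the problem is $\XNLP$-complete, and the exponent is optimal up to a constant factor under the Exponential Time Hypothesis. We also prove lower bounds for the parameter~$m$.
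\end{abstract}

\section{Introduction}

A parliament that must choose among several versions of a bill usually puts them on an agenda and works through it by majority votes. Under the \emph{successive procedure}, the versions are put to the vote one at a time until one is adopted. Under the \emph{amendment procedure}, they meet in pairs, and the winner of each vote faces the next version. Before the session, an observer knows only part of each voter's ranking, and perhaps only part of the agenda. Which outcomes are still possible, and is one of them already certain? These are the \PW{} and \NW{} problems~\cite{KL}.

Bredereck, Chen, Niedermeier, and Walsh~\cite{BCNW} showed that \PW{} is $\NP$-complete for both procedures. They also showed that \NW{} is $\coNP$-complete for the amendment procedure and polynomial-time solvable for the successive one. Their hardness proofs use one incomplete voter for each vertex of a graph.

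There are several reasons to ask whether so many voters are needed. First, committees are small. Second, even in a large chamber the outcome may hinge on a few undecided members. Third, the number of voters is the one basic parameter for which the complexity was left open in~\cite{BCNW}. We determine it for all three hard problems.

\subsection{Related Work}

The closest work is~\cite{BCNW}. Besides the results above, it gives algorithms whose running time is doubly exponential in the number~$m$ of alternatives and polynomial otherwise. Knop, Kouteck\'y, and Mnich~\cite{KKMvote,KKMcomb} reduced this dependence to $2^{m^{O(1)}}$ for many rules, including all rules that depend only on the majority graph. Yang~\cite{Yang} studied control by adding and deleting voters or alternatives under the two procedures.

The amendment procedure is a voting tree. Xia and Conitzer~\cite{XC} proved hardness of possible and necessary winners for balanced trees and an unbounded number of voters. Lang et al.~\cite{Lang} studied trees with weighted voters and with incomplete majority graphs.

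Hardness for a constant number of voters is known for possible winners under Borda and approval-type scoring rules~\cite{BHN}, for candidate control~\cite{CFNT}, and for winner determination under several rules~\cite{Bach}. Recent results for exactly three voters concern Kemeny rankings~\cite{Peters} and nominee selection under the Schulze rule~\cite{CRSS}. To our knowledge, neither hardness nor a polynomial-time algorithm was known for the three problems considered here with a constant number $n\ge3$ of unweighted voters.

\subsection{Our Contributions}

Table~\ref{tab:results} summarizes our results on the number of voters.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Procedure & Problem & Agenda & Complexity & Thm.\\
\midrule
Successive & possible & fixed & $m^k(nm)^{O(1)}$ time & \ref{thm:xp}\\
 & possible & fixed & $\XNLP$-complete wrt.\ $n$ & \ref{thm:xnlp}\\
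 & possible & partial & $\NP$-complete for $n=3$ & \ref{thm:partial}\\
\midrule
Amendment & possible & fixed & $\NP$-complete for $n=3$, $k=1$ & \ref{thm:three}\\
 & necessary & fixed & $\coNP$-complete for $n=3$, $k=1$ & \ref{thm:three}\\
 & both & fixed & $m^k(nm)^{O(1)}$ time for interval orders & \ref{thm:interval}\\
\bottomrule
\end{tabular}
\caption{Possible and necessary winners with $m$ alternatives and $n$ voters, of whom $k$ are incomplete. Necessary successive winners are polynomial-time recognizable~\cite{BCNW}.}
\label{tab:results}
\end{table}

For the amendment procedure, we strengthen both hardness theorems of~\cite{BCNW} to three voters. Only one of them is incomplete, and this voter leaves each alternative incomparable with at most two others. None of the numbers three, one, and two can be lowered unless $\mathsf P=\NP$ (the number of voters is always odd).

For the successive procedure, the answer depends on the agenda. With a partial agenda, three voters again suffice for $\NP$-hardness. With a fixed agenda, the problem is polynomial-time solvable for every constant number of voters, but it is $\mathsf W[t]$-hard for all~$t$. Thus, for few voters and a fixed agenda, the two procedures differ in complexity even for \PW.

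Finally, we bound the dependence on~$m$. A routine use of~\cite{KKMcomb} solves all three problems in $2^{O(m^2\log m)}n^{O(1)}$ time (Theorem~\ref{thm:mupper}). We show that the exponent cannot be $o(m\log m)$ under the Exponential Time Hypothesis, and cannot be $O(m^{2-\varepsilon})$ under a hypothesis of Rohwedder and W\k{e}grzycki~\cite{RW} (Theorem~\ref{thm:mlower}).

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:fixed} and~\ref{sec:partial} treat few voters, with a fixed and with a partial agenda. Section~\ref{sec:alternatives} treats few alternatives. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be a set of $m$ alternatives. A \emph{profile} lists a strict partial order $\succ$ on $A$ for each of $n$ voters. As in~\cite{BCNW}, $n$ is odd. A voter whose order is not linear is \emph{incomplete}, and $k$ denotes the number of such voters. An \emph{agenda} is a linear order $\rhd$ on $A$, and a \emph{partial agenda} is a partial order on~$A$. A \emph{completion} replaces each of these partial orders by a linear extension. We say that the agenda is \emph{fixed} if it is already linear. In a displayed linear order, a set stands for its members in some fixed order.

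Let $\down a=\{b\mid a\succ b\}$. An order is an \emph{interval order} if the sets $\down a$ are totally ordered by inclusion. Equivalently, it contains no $2+2$, that is, no two chains of two elements each with no comparability between the chains~\cite{Fishburn}. An order is \emph{weak} if it is a linear order of classes of mutually incomparable alternatives.

The two procedures are defined for linear orders.

\begin{definition}[Successive procedure]
A voter \emph{supports} an alternative $a$ if it ranks $a$ above all alternatives behind $a$ on the agenda. The winner is the first alternative on the agenda that a majority supports.
\end{definition}

\begin{definition}[Amendment procedure]
Say that $a$ \emph{beats} $b$ if a majority ranks $a$ above $b$. The first alternative on the agenda is the first \emph{champion}. Each further alternative in turn meets the champion and replaces it if it beats it. The winner is the last champion.
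\end{definition}

\probDef{\textsc{Possible} (resp.\ \textsc{Necessary}) \textsc{Winner}}
{A profile, a partial agenda, and an alternative $p$.}
{Does $p$ win in some (resp.\ every) completion?}

These problems lie in $\NP$ and $\coNP$, respectively. For $n=1$ both procedures elect the voter's favorite, so both problems are trivial.

The successive procedure is easier to analyze from the back of the agenda. We say that $b$ \emph{arrives before} $a$ if $a\rhd b$. So a voter supports an alternative if it ranks it above all earlier arrivals.

\begin{observation}\label{obs:basic}
Fix an agenda in which $p$ arrives first, and consider linear orders.
\begin{enumerate}
\item Alternative $p$ is the successive winner if and only if every other alternative has at most $(n-1)/2$ supporters.
\item Let $a\ne p$, and let $b$ be a voter's favorite among the alternatives arriving before $a$. The voter supports $b$. If it does not support $a$, then it ranks $b$ above $a$.
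\item For every $X\subseteq A$ there is a linear order that supports exactly $X\cup\{p\}$.
\end{enumerate}
\end{observation}

\begin{proof}
The first two statements follow from the definition, as everybody supports~$p$. For the third, rank $X\cup\{p\}$ on top, with later arrivals higher.
\end{proof}

A problem with parameter $\kappa$ is in $\XNLP$ if a nondeterministic algorithm solves every instance $I$ in $f(\kappa)|I|^{O(1)}$ time and $f(\kappa)\log|I|$ space, for a computable~$f$~\cite{EST,BGNS}. Hardness refers to parameterized logspace reductions, and it implies $\mathsf W[t]$-hardness for all $t$~\cite{BGNS}. The Exponential Time Hypothesis (ETH) asserts that, for some $c>0$, \textsc{3-SAT} with $r$ variables cannot be solved in $O(2^{cr})$ time.

\section{Few Voters and a Fixed Agenda}\label{sec:fixed}

\subsection{Successive procedure}

Let the agenda be $a_1\rhd\dots\rhd a_m$, and let $A_i=\{a_i,\dots,a_m\}$. A voter matters only through its favorites in the sets $A_i$. The next lemma shows that such a sequence of favorites can be validated one step at a time.

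\begin{lemma}\label{lem:tops}
Let $\succ$ be a partial order and let $t_1,\dots,t_m\in A$. Some linear extension of $\succ$ has $t_i$ as its favorite in $A_i$ for all $i$ if and only if $t_m=a_m$, $t_i\in\{a_i,t_{i+1}\}$ for all $i<m$, and each $t_i$ is $\succ$-maximal in $A_i$.
\end{lemma}

\begin{proof}
The ``only if'' part is clear. For the ``if'' part, let $i_1<\dots<i_q=m$ be the indices with $t_i=a_i$, and let $i_0=0$. Then $t_i=a_{i_h}$ whenever $i_{h-1}<i\le i_h$. Let $E_h$ consist of $A_{i_{h-1}+1}$ and all alternatives below one of its members. We get downward closed sets
\[A=E_1\supseteq\dots\supseteq E_q\supseteq E_{q+1}:=\emptyset.\]
Since $a_{i_h}$ is maximal in $A_{i_{h-1}+1}$, it is maximal in $E_h$. It is neither a member of $A_{i_h+1}$ nor below one, so it is not in $E_{h+1}$.

Rank the blocks $E_1\setminus E_2,\ E_2\setminus E_3,\dots$ from top to bottom. Inside the $h$th block, use a linear extension that starts with $a_{i_h}$. The result extends $\succ$ and has $a_{i_h}$ as its favorite in $E_h$. For $i_{h-1}<i\le i_h$ we have $a_{i_h}\in A_i\subseteq E_h$, which proves the claim.
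\end{proof}

\begin{theorem}\label{thm:xp}
For the successive procedure with a fixed agenda, \PW{} can be solved in $m^k(nm)^{O(1)}$ time. It is in $\XNLP$ with respect to $k$, and hence with respect to $n$.
\end{theorem}

\begin{proof}
Let $p=a_y$. We describe a nondeterministic algorithm that stores one alternative for each incomplete voter. For $i=m,m-1,\dots,1$, it does the following.
\begin{enumerate}
\item Set a counter to the number of linear voters that support $a_i$.
\item For each incomplete voter in turn, guess $t_i\in\{a_i,t_{i+1}\}$ (with $t_m=a_m$) and store it in place of $t_{i+1}$. Reject if $t_i$ is not maximal in $A_i$ for this voter. Increase the counter if $t_i=a_i$.
\item Reject if $i=y$ and the counter is below $n/2$, or if $i<y$ and the counter is above $n/2$.
\end{enumerate}
If it never rejects, it accepts. By Lemma~\ref{lem:tops}, it has an accepting run exactly if $p$ is a possible winner. It takes polynomial time and stores $k$ alternatives and $O(\log(nm))$ further bits, which gives membership in $\XNLP$. It has $m^k(nm)^{O(1)}$ configurations, and a graph search on them gives the deterministic algorithm.
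\end{proof}

We show next that the number of voters must appear in the exponent. It helps to pass through the following problem.

\probDef{\textsc{Ordered Allocation}}
{A set of $k\ge2$ agents and a sequence of \emph{items} and \emph{requests}. Each request belongs to one agent and \emph{accepts} some of the items that precede it. The following condition holds.\\
$(\star)$ For each agent and each item, the agent's requests that accept the item form an initial segment of the agent's requests that follow the item.}
{Can each item be given to at most one agent so that every request is \emph{served}, that is, accepts an item given to its agent?}

As in the reductions of~\cite{BCNW}, linear voters will serve to adjust the majority threshold.

\begin{lemma}\label{lem:alloc}
\textsc{Ordered Allocation} with $k$ agents reduces in logarithmic space to \PW{} for the successive procedure with a fixed agenda and $2k-1$ voters, all having interval orders.
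\end{lemma}

\begin{proof}
The alternatives are $p$, the items, and the requests. First $p$ arrives, and then the others in the given order. Each agent $\tau$ becomes a voter, for whom $R\succ z$ holds exactly if $R$ is a request of $\tau$, $z$ arrives before $R$, and $R$ does not accept $z$. If $R'$ is an earlier request of $\tau$ than $R$, then $(\star)$ gives $\down R'\cup\{R'\}\subseteq\down R$. Hence $\succ$ is transitive and is an interval order.

Add $k-2$ linear voters who support everything, and one who supports exactly $p$ and the requests. A majority consists of $k$ voters. So $p$ wins if and only if no agent supports a request and no two agents support the same item.

Suppose that $p$ wins in some completion. Give each item to the agent that supports it, if any. Let $R$ be a request of $\tau$. By Observation~\ref{obs:basic}, $\tau$ supports some $z$ that arrives before $R$ and is ranked above $R$. Then $R\succ z$ fails, so $R$ accepts $z$ and is served.

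Conversely, suppose that an allocation serves all requests, and fix an agent~$\tau$. Number the alternatives $1,\dots,m$ in order of arrival, and assign heights as follows.
\begin{itemize}
\item The height of a request of $\tau$ is its number.
\item Let $z$ be $p$ or an item given to $\tau$. Its height is $e-\frac12$, where $e$ is the number of the first request of $\tau$ after $z$ that does not accept $z$, or $e=m+1$ if there is none.
\item All other alternatives have height $0$.
\end{itemize}
Let $\tau$ rank the alternatives by decreasing height. This extends $\succ$. Alternatives of height $0$ are ranked below $p$. By $(\star)$, each request of $\tau$ is ranked below an item that serves it, and this item arrives earlier. Thus $\tau$ supports only $p$ and items given to $\tau$, and $p$ wins.
\end{proof}

\begin{theorem}\label{thm:xnlp}
For the successive procedure with a fixed agenda, \PW{} is $\XNLP$-complete with respect to $n$. Unless ETH fails, it cannot be solved in $f(n)\,m^{o(n)}$ time for any computable $f$. Both statements hold even for interval orders.
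\end{theorem}

\begin{proof}
Membership is Theorem~\ref{thm:xp}. For hardness we use \textsc{Chained Multicolored Clique}. The input is a graph $G$ whose vertices are partitioned into classes $U_{t,j}$, where $t\in\{1,\dots,r\}$ is the \emph{layer} and $j\in\{1,\dots,\kappa\}$. The task is to select one vertex from each class so that any two selected vertices in equal or consecutive layers are adjacent. This is $\XNLP$-complete with respect to $\kappa$~\cite{BGNS}. With one layer it is \textsc{Multicolored Clique}, which has no $f(\kappa)|G|^{o(\kappa)}$-time algorithm under ETH~\cite[Chapter~14]{Cygan}.

We may assume that $\kappa\ge2$ and, after adding isolated vertices, that the vertices of each class are numbered $1,\dots,N$. A \emph{conflict} is a non-adjacent pair of vertices from different classes in equal or consecutive layers. By Lemma~\ref{lem:alloc}, it suffices to build an equivalent instance of \textsc{Ordered Allocation} with $O(\kappa)$ agents.

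The idea is that an agent can store a number: the better the item it owns, the more of its coming requests are already served. Reading the number uses it up, but the reading can pass it on to a second agent. The number may drop in the process and can never grow. We therefore store a selected vertex $\theta$ as the pair $2\theta$ and $2(N+1-\theta)$.

\paragraph{Agents.}
There are two \emph{selectors} $\sigma_0,\sigma_1$, whose indices we read modulo~$2$, and one \emph{checker}. Each class $U$ has two \emph{registers} $U^+$ and $U^-$, and each register has two agents. The classes $U_{t,j}$ and $U_{t+2,j}$ use the same four agents. So there are $8\kappa+3$ agents.

The items of a register come in \emph{generations} $0,1,2,\dots$, and each has a \emph{value}. The two agents of the register take turns in being the \emph{holder} of a generation. Given an allocation, the \emph{content} of a generation is the largest value among its items that are given to its holder, or $0$ if there are none.

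\paragraph{Gadgets.}
\begin{enumerate}
\item The \emph{selection gadget} for a class $U$ starts with an item $c_0$. For $h=1,\dots,N$ it continues with
\[a_h,\quad [c_{h-1},a_h],\quad c_h,\quad [c_{h-1},c_h],\quad b_h,\quad [c_h,b_h].\]
Here $a_h,b_h,c_h$ are new items, and $[x,y]$ is a request of $\sigma_h$ that accepts exactly $x$ and $y$. The items $a_h$, with values $2h$, form generation $0$ of $U^+$. The items $b_h$, with values $2(N+1-h)$, form generation $0$ of $U^-$.

\item A \emph{copy gadget} for a register creates its next generation. For $h=1,\dots,2N+1$ it has a new item of value $h$, followed by a request of the holder of the previous generation. This request accepts the new item of value $h$ and all items of value at least $h$ in the previous generation.

\item The \emph{conflict gadget} for a conflict between $u\in U$ and $w\in W$ consists of copy gadgets for $U^+,U^-,W^+,W^-$, followed by one request of the checker. This request accepts one new item from each of the four copy gadgets. Their values are, in this order,
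\[2u+1,\quad 2(N+1-u)+1,\quad 2w+1,\quad 2(N+1-w)+1.\]
\end{enumerate}
The sequence consists of stages $t=1,\dots,r$. Stage $t$ lists the selection gadgets of layer $t$. It then lists the gadgets of all conflicts within layer $t$ or between layers $t-1$ and $t$. The sequence has length $|G|^{O(1)}$ and can be written in logarithmic space.

Condition $(\star)$ for the selectors and the checker can be read off the gadgets. Now consider an item of value $h$ in some generation of a register. The holder of the previous generation, if any, accepts it only in the request directly after it. Its own holder accepts it exactly in the first $h$ requests of the register's next copy gadget, if any. This holder has no request between the item and that gadget. Indeed, it has none in the gadget that creates the item, and the registers of layer $t$ occur only in stages $t$ and $t+1$, so registers that share agents do not overlap. Thus $(\star)$ holds.

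\paragraph{From a selection to an allocation.}
Suppose that a conflict-free selection picks $\theta_U$ from each class $U$. In the selection gadget of $U$, with $\theta=\theta_U$, give to $\sigma_h$
\[c_{h-1},b_h\ \text{ if } h<\theta,\qquad c_{h-1},c_h\ \text{ if } h=\theta,\qquad a_h,c_h\ \text{ if } h>\theta.\]
This serves all requests of the gadget. Give $a_\theta$ and $b_\theta$ to their holders. The contents are then $2\theta$ and $2(N+1-\theta)$.

In a copy gadget whose previous generation has content $e$, give the new item of value $e$ to the new holder, and give the new items of larger value to the previous holder. All requests are served, the content is again $e$, and the new items of value below $e$ are still free.

Finally consider a conflict between $u\in U$ and $w\in W$. By symmetry assume $\theta_U\neq u$. Then $2u+1<2\theta_U$ or $2(N+1-u)+1<2(N+1-\theta_U)$. So the checker's request accepts a free item, which we give to the checker.

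\paragraph{From an allocation to a selection.}
Suppose that all requests are served. In the selection gadget of $U$, let $\theta=\theta_U$ be the least $h$ for which $b_h$ is not given to $\sigma_h$, or $\theta=N$ if there is none. Generation $0$ of $U^-$ has content at most $2(N+1-\theta)$. If $\theta<N$, then the request $[c_\theta,b_\theta]$ forces $c_\theta$ to go to $\sigma_\theta$. Whenever $c_{h-1}$ goes to $\sigma_{h-1}$, both $a_h$ and $c_h$ must go to $\sigma_h$. Hence all $a_h$ with $h>\theta$ go to selectors, and generation $0$ of $U^+$ has content at most $2\theta$.

In a copy gadget, each new item whose value exceeds the previous content must go to the previous holder. So contents never increase, and the checker never receives an item whose value exceeds the content of generation $0$ of its register. Suppose that $\theta_U=u$ and $\theta_W=w$ for some conflict. Then all four items accepted by the checker's request have values that are too large, so the request is not served. This contradiction shows that the selection is conflict-free.

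Lemma~\ref{lem:alloc} yields $n=16\kappa+5$ voters and $m=|G|^{O(1)}$ alternatives, and both statements follow.
\end{proof}

\subsection{Amendment procedure}

For the amendment procedure there is no analogue of Theorem~\ref{thm:xp}, unless $\mathsf P=\NP$. The reason is that two linear voters can make the procedure run any branching program on the preferences of a third voter.

\begin{definition}
A \emph{branching program} has inner nodes $1,\dots,N$ and two sinks $N+1$ and $N+2$. Each inner node $i$ has two successors $f(i)$ and $s(i)$ with $i<f(i)<s(i)\le N+2$, and two \emph{test alternatives} $x_i$ and $y_i$ of its own. A linear order $\pi$ of all test alternatives defines a \emph{walk} from node $1$ to a sink. From node $i$, it moves to $s(i)$ if $\pi$ ranks $x_i$ above $y_i$, and to $f(i)$ otherwise.
\end{definition}

\begin{lemma}\label{lem:program}
Given a branching program, one can compute in polynomial time $2N+2$ further alternatives, among them $y_{N+1}$ and $y_{N+2}$, a linear order $\rho$ of these, an agenda, and two linear voters with the following property. If a third voter ranks the further alternatives on top according to $\rho$, and the test alternatives according to $\pi$, then the amendment winner is $y_j$, where $j$ is the sink reached by the walk of $\pi$.
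\end{lemma}

\begin{proof}
Besides $y_{N+1}$ and $y_{N+2}$, introduce two \emph{tokens} for each inner node~$i$: a token $g_i$ with \emph{target} $f(i)$, and a token $h_i$ with target $s(i)$. The agenda is
\[y_1\rhd x_1\rhd g_1\rhd h_1\rhd\dots\rhd y_N\rhd x_N\rhd g_N\rhd h_N\rhd y_{N+1}\rhd y_{N+2}.\]
Let $D_j$ list first all $x_i$ with $f(i)=j$ and then all tokens with target $j$. The voters are
\begin{align*}
v_1&\colon\ y_{N+2}\succ D_{N+2}\succ y_{N+1}\succ D_{N+1}\succ\dots\succ y_2\succ D_2\succ y_1,\\
v_2&\colon\ y_1\succ\dots\succ y_{N+2}\succ x_1\succ g_1\succ h_1\succ\dots\succ x_N\succ g_N\succ h_N,\\
v_3&\colon\ \underbrace{g_1\succ h_1\succ\dots\succ g_N\succ h_N\succ y_{N+1}\succ y_{N+2}}_{\rho}\succ\pi.
\end{align*}
Voter $v_1$ prefers $x_i$ to $y_i$ and $v_2$ prefers $y_i$ to $x_i$, so $\pi$ decides their contest. All other contests that we need are independent of $\pi$. In the following list, $\tau$ is a token of node $i$ with target $j$.
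\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Winner & Loser & Majority\\
\midrule
$g_i$ & $y_i$ & $v_1,v_3$\\
$g_i$ & $h_i$ & $v_2,v_3$\\
$x_i$ & $g_i$ & $v_1,v_2$\\
$h_i$ & $x_i$ & $v_1,v_3$\\
$\tau$ & $x_\ell,g_\ell,h_\ell$ for $\ell>i$ & $v_2,v_3$\\
$\tau$ & $y_\ell$ for $\ell<j$ & $v_1,v_3$\\
$y_j$ & $\tau$ & $v_1,v_2$\\
$y_{N+1}$ & $y_{N+2}$ & $v_2,v_3$\\
\bottomrule
\end{tabular}
\end{center}
Suppose that $y_i$ has just become the champion, with $i\le N$. If $\pi$ prefers $y_i$ to $x_i$, then $g_i$ is the champion after the next three votes, by the first two rows. Otherwise $h_i$ is, by the third and fourth rows. In both cases the champion is a token whose target $j$ is the next node of the walk. By the next three rows, this token stays champion until $y_j$ replaces it. By induction, the alternative $y_j$ of the sink reached by the walk becomes champion. It is the winner, by the last row.
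\end{proof}

\begin{example}
Let $N=1$, so $f(1)=2$ and $s(1)=3$. The agenda is $y_1\rhd x_1\rhd g_1\rhd h_1\rhd y_2\rhd y_3$, and $v_1$ ranks $y_3\succ h_1\succ y_2\succ x_1\succ g_1\succ y_1$. If $v_3$ prefers $y_1$ to $x_1$, the champions are $y_1,y_1,g_1,g_1,y_2,y_2$. Otherwise they are $y_1,x_1,x_1,h_1,h_1,y_3$.
\end{example}

A $2+2$ in the third voter's order can forbid two tests from both succeeding. This leads to a search for a path that avoids forbidden pairs, a problem shown to be $\NP$-hard by Gabow, Maheshwari, and Osterweil~\cite{GMO}. The reduction below adapts their idea.

\begin{theorem}\label{thm:three}
For the amendment procedure with a fixed agenda and every fixed odd $n\ge3$, \PW{} is $\NP$-complete and \NW{} is $\coNP$-complete. This holds even if only one voter is incomplete and this voter leaves each alternative incomparable with at most two others.
\end{theorem}

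\begin{proof}
Two voters with mutually reverse linear orders cancel, so we may assume $n=3$. We reduce from \textsc{3-SAT}. After removing pure literals, every variable occurs with both signs.

We build a branching program with two inner nodes for each occurrence $o$ of a literal: a \emph{clause node} $o$ and a \emph{variable node} $\bar o$. Each node has a \emph{pass} successor and a \emph{fail} successor. The nodes are arranged in consecutive parts, one for each variable and one for each clause. \emph{Leaving} a part means moving to the first node of the next part, or to the sink $N+1$ from the last part.
\begin{enumerate}
\item The part of a variable has two groups: first the variable nodes of its positive occurrences, then those of its negative occurrences. Passing leads to the next node of the group, and from the last node of a group it leaves the part. Failing in the first group leads to the first node of the second group. Failing in the second group leads to the sink $N+2$.
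\item The part of a clause consists of its clause nodes. Passing leaves the part. Failing leads to the next node of the part, and from the last node to the sink $N+2$.
\end{enumerate}
The two successors of a node $i$ are distinct and come later, so we can name them $f(i)<s(i)$. Write $\{x_i,y_i\}=\{i^+,i^-\}$ in such a way that the walk takes the pass successor exactly if $i^+$ is ranked above $i^-$. In that case we say that node $i$ \emph{passes}, whether or not the walk visits it. The walk ends in $N+1$ if and only if
\begin{itemize}
\item[(a)] every variable has a group in which all nodes pass, and
\item[(b)] every clause has a clause node that passes.
\end{itemize}

Apply Lemma~\ref{lem:program}. The third voter ranks the further alternatives on top according to $\rho$. Below them come the blocks $\{o^+,o^-,\bar o^+,\bar o^-\}$ in a fixed order. Inside a block, its only preferences are
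\[o^-\succ\bar o^+\qquad\text{and}\qquad \bar o^-\succ o^+.\]
So each alternative is incomparable with at most two others. The nodes $o$ and $\bar o$ cannot both pass, as this would create the cycle $o^+\succ o^-\succ\bar o^+\succ\bar o^-\succ o^+$. Either one can pass: use $\bar o^-\succ o^+\succ o^-\succ\bar o^+$ for $o$, and $o^-\succ\bar o^+\succ\bar o^-\succ o^+$ for $\bar o$.

We claim that the formula is satisfiable if and only if $y_{N+1}$ is a possible winner. For the ``only if'' part, take a satisfying assignment. Let $o$ pass if its literal is true, and let $\bar o$ pass otherwise. Then (a) and (b) hold.

For the ``if'' part, take a completion that satisfies (a) and (b). For each variable, choose a group in which all nodes pass, and make the literal of this group false. Each clause has a passing node $o$. Then $\bar o$ does not pass, so it is not in a chosen group, and the literal of $o$ is true.

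Every completion elects $y_{N+1}$ or $y_{N+2}$. Hence $y_{N+2}$ is a necessary winner if and only if the formula is unsatisfiable.
\end{proof}

The copies of $2+2$ are essential for this result.

\begin{theorem}\label{thm:interval}
For the amendment procedure with a fixed agenda, \PW{} and \NW{} can be solved in $m^k(nm)^{O(1)}$ time if all voters have interval orders, and in polynomial time if all voters have weak orders.
\end{theorem}

\begin{proof}
It suffices to treat \PW, since $p$ necessarily wins exactly if no other alternative possibly wins. For an interval order, let
\[L(a)=|\down a|\qquad\text{and}\qquad R(b)=\max\{L(a)\mid a\not\succ b\}.\]
Then $L(b)\le R(b)$. As the sets $\down a$ are nested, $a\succ b$ holds if and only if $L(a)>R(b)$. A \emph{height} for $a$ is an integer in $[L(a),R(a)]$. There are at most $m$ heights for $a$, and only one if the order is weak.

We again use a nondeterministic algorithm. It stores the champion and, for each incomplete voter, a height for the champion. It begins by guessing heights for the first alternative. For each further alternative $a$, it guesses who wins the vote between $a$ and the champion. It counts the linear voters who prefer the guessed winner. Then, for each incomplete voter in turn, it guesses a height for $a$, counts the voter if the winner's height is at least the loser's, and keeps only the winner's height. It rejects if the count is below $n/2$. At the end, it accepts if the champion is $p$.

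Suppose that $p$ wins in some completion. For each incomplete voter, give $a$ the largest value $L(b)$ over all $b$ that equal $a$ or are ranked below $a$. No such $b$ satisfies $b\succ a$, so this value is a height for $a$. Heights do not increase down the ranking, so every voter who prefers the winner of a vote is counted. Thus there is an accepting run.

Conversely, take an accepting run. Let each incomplete voter rank the alternatives by decreasing height, breaking ties in favor of the alternative that is eliminated later in the run (with $p$ counted as last). This extends the voter's order. Every counted voter now prefers the guessed winner to the guessed loser. So the procedure follows the run, and $p$ wins.

There are $m^k(nm)^{O(1)}$ configurations, and only $(nm)^{O(1)}$ for weak orders. A graph search finishes the proof.
\end{proof}

For weak orders, the contests can be decided independently of each other, so this case is essentially the setting of incomplete majority graphs~\cite{Lang}. An order in which each alternative is incomparable with at most one other is weak. Hence the bound of two in Theorem~\ref{thm:three} is optimal.

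\section{Few Voters and a Partial Agenda}\label{sec:partial}

Theorem~\ref{thm:three} already covers partial agendas for the amendment procedure. For the successive procedure, uncertainty about the agenda raises the complexity.

We represent each literal by an alternative that can arrive early or late. Letting it arrive early makes the literal false. The difficulty is that a voter might rank an early alternative very high and thereby avoid supporting many later alternatives at once. We prevent this by checking the variables a second time, in reverse order.

\begin{theorem}\label{thm:partial}
For the successive procedure with a partial agenda and every fixed odd $n\ge3$, \PW{} is $\NP$-complete.
\end{theorem}

\begin{proof}
Let $n=2c+1$. We reduce from \textsc{3-SAT} with variables $1,\dots,r$ and clauses $C_1,\dots,C_s$. Let $\Lambda_i$ be the set of the two literals of variable $i$.

\paragraph{Alternatives.}
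Besides $p$, we use the following alternatives.
\begin{itemize}
\item Each literal $\lambda$ has a \emph{literal alternative} $z_\lambda$ and a \emph{key} $e_\lambda$. Let $Z_i=\{z_\lambda\mid\lambda\in\Lambda_i\}$, $Z_{\le i}=Z_1\cup\dots\cup Z_i$, and $E_i=\{e_\lambda\mid\lambda\in\Lambda_i\}$.
\item Each variable $i$ has three \emph{checks} $\alpha_i,\beta_i,\delta_i$ and a \emph{filler} $f_i$. Each clause $C_j$ has a check $\gamma_j$.
\item There is a \emph{ticket} $t(\beta_i,\lambda)$ for each $\lambda\in\Lambda_i$, and a ticket $t(\gamma_j,\lambda)$ for each $\lambda\in C_j$. Let $T(D)$ be the set of tickets of check $D$.
\end{itemize}

\paragraph{Partial agenda.}
All alternatives other than literal alternatives and keys form the \emph{backbone}. They must arrive in the order
\begin{gather*}
p,\ \ \alpha_1,\dots,\alpha_r,\ \ T(\gamma_1),\gamma_1,\dots,T(\gamma_s),\gamma_s,\\
T(\beta_r),\beta_r,f_r,\delta_r,\ \dots,\ T(\beta_1),\beta_1,f_1,\delta_1.
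\end{gather*}
For $\lambda\in\Lambda_i$, we require that $z_\lambda$ arrives after $\alpha_{i-1}$ (where $\alpha_0=p$) and that $e_\lambda$ arrives after $z_\lambda$. In particular, $p$ arrives first. So $p$ wins exactly if every other alternative has at most $c$ supporters. An alternative \emph{can precede} a check $D$ if it arrives before $D$ in some completion of the agenda.

\paragraph{Voters.}
There are $c$ copies of a voter $u$, one voter $v$, and $c$ copies of a voter $w$. Voter $u$ has the linear order
\begin{gather*}
\delta_1\succ\beta_1\succ\dots\succ\delta_r\succ\beta_r\succ\gamma_s\succ\dots\succ\gamma_1\succ{}\\
\alpha_r\succ Z_r\succ\dots\succ\alpha_1\succ Z_1\succ p\succ\text{the rest}.
\end{gather*}
The checks $\alpha_i,\delta_i$ belong to $v$, and the checks $\gamma_j,\beta_i$ belong to $w$. Each check has a set of exceptions:
\begin{align*}
X(\alpha_i)&=Z_{\le i}\cup E_i, & X(\delta_i)&=Z_{\le i},\\
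X(\gamma_j)&=Z_{\le r}\cup T(\gamma_j), & X(\beta_i)&=Z_{\le i}\cup T(\beta_i).
\end{align*}
Voters $v$ and $w$ prefer each of their checks $D$ to every alternative outside $X(D)$ that can precede $D$. In addition, $w$ prefers $z_\lambda$ to every ticket $t(D,\lambda)$. Their orders are the transitive closures of these relations.

To see that the relations are acyclic, take any truth assignment. Let $\lambda_i$ be the true and $\mu_i$ the false literal of variable $i$. Let $T^+(D)$ be the set of tickets of $D$ for true literals. Consider the linear orders
\begin{align*}
v\colon\ & z_{\lambda_1}\succ\delta_1\succ\dots\succ z_{\lambda_r}\succ\delta_r\succ e_{\mu_r}\succ\alpha_r\succ\dots\succ e_{\mu_1}\succ\alpha_1\succ p\succ\text{the rest},\\[2pt]
w\colon\ & f_1\succ z_{\lambda_1}\succ T^+(\beta_1)\succ\beta_1\succ\dots\succ f_r\succ z_{\lambda_r}\succ T^+(\beta_r)\succ\beta_r\succ{}\\
& T^+(\gamma_s)\succ\gamma_s\succ\dots\succ T^+(\gamma_1)\succ\gamma_1\succ p\succ\text{the rest},
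\end{align*}
where $w$ puts the tickets of false literals at the very bottom. Every alternative that $v$ or $w$ ranks above one of its checks $D$ lies in $X(D)$ or cannot precede $D$. Moreover, $w$ ranks each $z_\lambda$ above the tickets of $\lambda$. So these linear orders extend the relations.

We claim that the formula is satisfiable if and only if $p$ is a possible winner.

\paragraph{The ``only if'' part.}
Take a satisfying assignment and the linear orders above. Let $z_{\mu_i}$ and then $e_{\mu_i}$ arrive directly before $\alpha_i$. Let $z_{\lambda_i}$ and then $e_{\lambda_i}$ arrive between $f_i$ and $\delta_i$. Apart from $p$, the voters support only the following alternatives.
\begin{itemize}
\item Voter $u$ supports only checks and alternatives $z_{\mu_i}$, because $z_{\lambda_i}$ arrives after $\alpha_i$.
\item Voter $v$ supports only alternatives $e_{\mu_i}$ and $z_{\lambda_i}$, because these arrive before $\alpha_i$ and $\delta_i$, respectively.
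\item Voter $w$ supports only tickets and fillers, because $f_i$ arrives before $z_{\lambda_i}$ and none of the sets $T^+(D)$ is empty.
\end{itemize}
These three sets are disjoint. So no alternative other than $p$ has more than $c$ supporters, and $p$ wins.

\paragraph{The ``if'' part.}
Take a completion in which $p$ wins. Everything that $u$ ranks above a check must arrive after that check. So the $c$ copies of $u$ support every check, and no other voter supports any. With Observation~\ref{obs:basic}, we get:
\begin{quote}
$(\ast)$ Let $D$ be a check of $v$ or of a copy of $w$. This voter's favorite among the alternatives arriving before $D$ lies in $X(D)$, and the voter supports it.
\end{quote}
If this favorite is a ticket $t(D,\lambda)$, then $z_\lambda$ arrives after $D$, since $w$ prefers $z_\lambda$ to the ticket.

We show by induction on $i$ that the literals of variable $i$ can be named $\lambda_i$ and $\mu_i$ so that
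\begin{itemize}
\item[(a)] $z_{\mu_i}$ arrives before $\alpha_i$ and is supported only by the copies of $u$, and
\item[(b)] $z_{\lambda_i}$ arrives after $\beta_i$.
\end{itemize}
Assume this for all $j<i$. For such $j$, the check $\beta_j$ arrives after $\delta_i$. Hence no member of $Z_1\cup\dots\cup Z_{i-1}$ both arrives before $\delta_i$ and is supported by $v$ or by a copy of $w$. So in the following three uses of $(\ast)$, the favorite is not in this set.

First, apply $(\ast)$ to $\alpha_i$. A member of $Z_i\cup E_i$ arrives before $\alpha_i$. Keys follow their literal alternatives, so a member of $Z_i$ arrives before $\alpha_i$. Let $z_{\mu_i}$ be the first member of $Z_i$ to arrive. Everything that $u$ ranks above it arrives later. So the $c$ copies of $u$ support it, and nobody else can. This proves (a).

Second, apply $(\ast)$ to $\delta_i$. Voter $v$ supports a member of $Z_i$, which by (a) is $z_{\lambda_i}$. As $z_{\lambda_i}$ has at most $c$ supporters, some copy $w^*$ of $w$ does not support it.

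Third, apply $(\ast)$ to $\beta_i$ and $w^*$. This voter supports neither member of $Z_i$, so its favorite is a ticket $t(\beta_i,\lambda)$. Then $z_\lambda$ arrives after $\beta_i$, and (a) gives $\lambda=\lambda_i$. This proves (b).

Now make all $\lambda_i$ true, and apply $(\ast)$ to $\gamma_j$ and any copy of $w$. By (a) and (b), the favorite is not a literal alternative. So it is a ticket $t(\gamma_j,\lambda)$ with $\lambda\in C_j$, and $z_\lambda$ arrives after $\gamma_j$. By (a), $\lambda$ is true. Thus every clause is satisfied.
\end{proof}

\section{Few Alternatives}\label{sec:alternatives}

We start with an upper bound, which is a direct application of a result of Knop, Kouteck\'y, and Mnich~\cite{KKMcomb}. Consider an integer program with $n$ blocks of $t$ variables each. Every variable has a lower and an upper bound, and the variables of each block have a prescribed sum. There are $r$ further equations, whose $0/1$ coefficient matrix is the same for all blocks. Their result decides feasibility in time $t^{O(r)}(2r)^{O(r^2)}$ times a polynomial in the input size.

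\begin{theorem}\label{thm:mupper}
For both procedures, \PW{} and \NW{} can be solved in $2^{O(m^2\log m)}n^{O(1)}$ time.
\end{theorem}

\begin{proof}
Again it suffices to treat \PW. Try all completions of the agenda. For the amendment procedure, also try all outcomes of the $m-1$ votes that make $p$ the winner. It remains to ensure that each of $r\le m$ conditions is met by at least $(n+1)/2$ voters. For the successive procedure, the conditions are to support $p$ and, for each $a$ with $a\rhd p$, not to support $a$. For the amendment procedure, they are to prefer the prescribed winner of each vote to its loser.

By trying all $m!$ rankings, compute for each voter the sets of conditions that it can meet simultaneously. This family is closed under taking subsets. So we must choose one set for each voter such that every condition lies in exactly $(n+1)/2$ chosen sets. This is a program of the above form with $t=2^r$, where unavailable sets have upper bound $0$.
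\end{proof}

Our lower bounds start from the problem of deciding whether $Mx=b$ has a solution $x\in\{0,1\}^\ell$, for a given $M\in\{0,1\}^{d\times\ell}$. We use two facts about it.
\begin{enumerate}
\item Knop, Pilipczuk, and Wrochna~\cite{KPW} show that, under ETH, solvability over the nonnegative integers cannot be decided in $2^{o(d\log d)}$ time, even if $\ell$ and $\|b\|_\infty$ are $O(d\log d)$. Repeating every column $\|b\|_\infty$ times, we see that the problem for binary $x$ has no $2^{o(d\log d)}\ell^{O(1)}$-time algorithm.
\item The \emph{ILP Hypothesis} of Rohwedder and W\k{e}grzycki~\cite{RW} states that, for every $\varepsilon>0$, integer programs with $d$ equations, constant coefficients, and box constraints cannot be solved in time $2^{O(d^{2-\varepsilon})}$ times a polynomial. They prove that it is equivalent to the same statement for the problem above.
\end{enumerate}
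The instances below have a single unranked alternative, as in the model of new candidates~\cite{Chev}.

\begin{theorem}\label{thm:mlower}
Consider \PW{} for either procedure, or \NW{} for the amendment procedure. There is no $2^{o(m\log m)}n^{O(1)}$-time algorithm unless ETH fails. There is no $2^{O(m^{2-\varepsilon})}n^{O(1)}$-time algorithm with $\varepsilon>0$ unless the ILP Hypothesis fails. This holds even if the agenda is fixed and there is one alternative whose removal makes all orders linear.
\end{theorem}

\begin{proof}
Given $M$ and $b$, we build equivalent instances with $m\le2d+3$ and $n=(d\ell)^{O(1)}$. We may assume $0\le b_i\le\ell$ for all $i$.

The first step follows~\cite{RW}. Append $\ell$ zero columns to $M$. Introduce \emph{elements} $i^+$ and $i^-$ for each row $i$, with capacities $\operatorname{cap}(i^+)=b_i$ and $\operatorname{cap}(i^-)=\ell-b_i$. For each of the $2\ell$ columns $j$, let
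\[S_j=\{i^+\mid M_{ij}=1\}\cup\{i^-\mid M_{ij}=0\}.\]
Call a set $J$ of columns a \emph{packing} if $|J|\ge\ell$ and each element $x$ lies in at most $\operatorname{cap}(x)$ sets $S_j$ with $j\in J$. Each $S_j$ contains exactly one of $i^+$ and $i^-$, so in a packing all these inequalities are tight. Hence a packing exists if and only if $Mx=b$ has a binary solution.

The alternatives include the elements, $p$, and an alternative $o$. Each column $j$ has a \emph{column voter}, who leaves $o$ incomparable with everything and otherwise ranks $S_j\succ p\succ\text{the rest}$.

\paragraph{Successive procedure.}
First $p$ arrives, then $o$, then the elements. Column voter $j$ ranks $S_j$ with later arrivals higher. By Observation~\ref{obs:basic}, we can add $2\ell+1$ linear voters of whom exactly $\ell$ support $o$ and exactly $2\ell-\operatorname{cap}(x)$ support each element $x$. Then $p$ wins exactly if at most $\ell$ column voters support $o$ and at most $\operatorname{cap}(x)$ column voters support each $x$.

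A column voter $j$ who does not support $o$ ranks it below $p$, and therefore supports all of $S_j$. So if $p$ wins, these voters form a packing. Conversely, given a packing $J$, let the voters in $J$ rank $o$ directly below $p$, and let the others rank $o$ first. The latter support no element, so $p$ wins.

\paragraph{Amendment procedure.}
Add an alternative $q$, and use the agenda $o\rhd\text{the elements}\rhd p\rhd q$. The \emph{margin} of $a$ over $a'$ is the number of voters preferring $a$ minus the number preferring $a'$. McGarvey's construction~\cite{McG} uses two linear voters to raise one margin by $2$ and leave the others unchanged. Starting from a single linear voter, we thus obtain polynomially many linear voters whose margins among themselves are
\begin{itemize}
\item $2\ell-2\operatorname{cap}(x)-1$ for each element $x$ over $o$,
\item $1$ for $p$ over $o$, and
\item $2\ell+1$ for each element over $p$, for $p$ over $q$, and for $q$ over every alternative other than $p$.
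\end{itemize}
The column voters cannot overturn the margins of the last kind. So $p$ wins if $o$ beats all elements and $p$ beats $o$, and $q$ wins in every other case. Further, $o$ beats $x$ exactly if at most $\operatorname{cap}(x)$ column voters prefer $x$ to $o$, and $p$ beats $o$ exactly if at least $\ell$ column voters prefer $p$ to $o$.

A column voter $j$ who prefers $p$ to $o$ prefers all of $S_j$ to $o$. So if $p$ wins, these voters form a packing. Conversely, given a packing, placing $o$ as for the successive procedure makes $p$ win. Hence $p$ is a possible winner exactly if a packing exists, and $q$ is a necessary winner exactly if none exists.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

None of the three hard winner problems of~\cite{BCNW} is fixed-parameter tractable in the number of voters, under standard assumptions. For the amendment procedure, one incomplete voter among three is enough for hardness. For the successive procedure, a constant number of voters gives polynomial time if the agenda is fixed, whereas three voters are enough for hardness if it is partial.

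Some finer questions remain. With three voters, Theorem~\ref{thm:partial} uses two incomplete ones, and we do not know whether one suffices. We also do not know whether the algorithm of Theorem~\ref{thm:interval} can be improved to a fixed-parameter algorithm. Under ETH alone, the optimal exponent for few alternatives is only known to lie between $m\log m$ and $m^2\log m$. Finally, our results do not address the question from~\cite{BCNW} about single-peaked preferences.

\end{document}
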